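\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Sb{\mathbb{S}}
\def\Dc{\mathcal{D}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}}
\def\Tc{\mathcal{T}}
\def\Zc{\mathcal{Z}}
\def\eps{\varepsilon}
\def\trans{^{\scriptscriptstyle\intercal}}
\def\tr{\mathrm{tr}}
\def\hn{\hat\nabla}

\allowdisplaybreaks

\begin{document}

\title{Long time asymptotics for degenerate Isaacs equations:\\ convergence without convexity in the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

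\begin{abstract}
We consider fully nonlinear parabolic equations of Isaacs type, associated with games in which both players act on the volatility of a degenerate noise. The noise enters in Stratonovich form through vector fields, with no condition on their rank or brackets. The second-order term need not be convex or concave, and the first-order Hamiltonian is strictly convex only in the directions without noise. We prove that every solution, corrected by a linear function of time, converges to a solution of the ergodic equation. This holds both on the torus and, under dissipativity, in the whole space. An explicit time-periodic solution shows that the result is false for the It\^o form of the same equation, even with a quadratic Hamiltonian. The proof combines a Bernstein inequality on a contact set with the selection of an extremal blow-up.
\end{abstract}

\vspace{3mm}
\noindent{\bf MSC Classification}: 35B40, 35K65, 49L25, 91A15.

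\vspace{3mm}
\noindent{\bf Keywords}: Isaacs equation, stochastic differential game, degenerate diffusion, large time behavior, ergodic equation, viscosity solution.

\section{Introduction}

This paper deals with the degenerate parabolic equation
\begin{equation}\label{eq}
\frac{\partial v}{\partial T}\;=\;H(x,Dv)+F(x,\nabla_Xv,\nabla_X^2v),\qquad\text{on }(0,\infty)\times\R^d,
\end{equation}
with initial condition $v(0,\cdot)=h$. The vector fields $X_1,\dots,X_m$ are the columns of a $d\times m$ matrix $\sigma(x)$, and
\[
\nabla_Xv=(X_iv)_i=\sigma\trans Dv,\qquad \nabla_X^2v=\tfrac12(X_iX_jv+X_jX_iv)_{i,j}.
\]
The function $F$ is uniformly elliptic in its last argument, but need not be convex or concave. The rank of $\sigma$ may vary and may be zero, and no bracket condition is imposed. Equations of this form are the Isaacs equations of zero-sum games with state dynamics
\[
dx_t=b(x_t,a_t)\,dt+\sigma(x_t)\circ dy_t .
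\]
The maximizer chooses $a$, while both players act on the drift and on the nondegenerate volatility of the $m$-dimensional It\^o process $y$. Stochastic control under volatility uncertainty is a special case. We ask whether
\begin{equation}\label{conv}
v(T,\cdot)-\lambda T\;\longrightarrow\;\phi,\qquad\text{locally uniformly, as }T\to\infty,
\end{equation}
for some solution $(\lambda,\phi)$ of the ergodic equation
\begin{equation}\label{erg}
\lambda\;=\;H(x,D\phi)+F(x,\nabla_X\phi,\nabla_X^2\phi),\qquad\text{on }\R^d.
\end{equation}

For uniformly parabolic equations, convergence comes from the strong maximum principle or from mixing, and $\phi$ is unique up to a constant, see \cite{BS01,HMR}. For first-order equations this uniqueness fails, and convergence is a consequence of strict convexity or of related conditions on $H$, see \cite{NR,Fathi,BS00,DS,BIM}. Less is known between these two cases. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} proved \eqref{conv} on the torus for a linear degenerate diffusion and a uniformly convex Hamiltonian. Ley and Nguyen \cite{LN} treated Bellman equations that are uniformly parabolic, or satisfy an exit condition, away from the set where the diffusion vanishes altogether. In the whole space, Cosso, Fuhrman and Pham \cite{CFP} showed that $v(T,\cdot)/T\to\lambda$ for dissipative Bellman equations with arbitrary degeneracy; see also \cite{BCP,HW}. They obtained the finer limit in \eqref{conv} on the support of an invariant measure, assuming a classical ergodic solution and a regular optimal feedback. In all these degenerate convergence results the equation is convex in the Hessian. We are not aware of a general result for degenerate games, outside situations where the strong maximum principle applies.

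Our main result, Theorem \ref{T:main}, states that \eqref{conv} holds for every initial condition if $H(x,\cdot)$ is strictly convex along the kernel of $\sigma(x)\trans$. No convexity is required in the other directions of the gradient, or in the Hessian. The theorem covers periodic equations with a superlinear Hamiltonian, and equations in $\R^d$ that are dissipative in the sense of \cite{CFP}. It assumes no smoothness or uniqueness for \eqref{erg}.

Our second result, Proposition \ref{P:counter}, shows that some structure such as that of \eqref{eq} is necessary. If $\nabla_X^2v$ is replaced by the It\^o Hessian $\sigma\trans D^2v\,\sigma$, there can be smooth time-periodic solutions, although $H$ is quadratic and uniformly convex. Thus the theorems of \cite{Fathi} and \cite{CGMT} do not extend to all degenerate Isaacs operators.

Strict convexity is usually exploited through convex combinations of solutions, which are useless when $F$ is not convex. As in \cite{BS00,BIM,LN}, we aim to prove that limits of time translates are monotone in time. If they are not, a solution touches a supersolution on a closed set $K$. The main step, Theorem \ref{T:contact}, is that the solution still satisfies viscosity inequalities when it is tested \emph{on $K$ only}. This is easy for smooth solutions, but solutions of Isaacs equations need not even be semiconvex. We first prove the inequalities for blow-ups that are polynomials, by a version of the weak Bernstein method of Barles \cite{Barles}. We then select the blow-up for which the inequalities are worst, and show by Bony's propagation of maxima \cite{Bony,BG} that it is a polynomial. The selection is in the spirit of Preiss \cite{Preiss}, who finds points of differentiability by nearly maximizing a derivative. The blow-up coordinates are an elementary case of the lifting of Rothschild and Stein \cite{RS}.

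The method gives no rate of convergence. It also uses the additive separation between $H$ and $F$, and it does not cover the Bellman equations of \cite{CFP,LN} in which the control changes the range of the diffusion matrix.

Section 2 contains the assumptions, some standard tools and the a priori estimates. Section 3 studies the contact set. The convergence theorem and the counterexample are in Section 4. Three technical lemmas are proved in the Appendix.

\section{Setting and a priori estimates}

\subsection{Notations and assumptions}

We write $\Sb^m$ for the symmetric $m\times m$ matrices, $\|\cdot\|$ for the Hilbert--Schmidt norm, $B_R$ for the open ball of radius $R$ centered at $0$, and $D$ for the gradient in $x$. The right-hand side of \eqref{eq} is denoted by $\Hc[v]$. All solutions are viscosity solutions. The constant $C$ may change from line to line.

\vspace{2mm}
\noindent{\bf (H1)}
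\begin{itemize}
\item[(i)] $\sigma\in C^2(\R^d;\R^{d\times m})$ and $H\in C^1(\R^d\times\R^d)$.
\item[(ii)] There is $\Lambda\ge1$ such that, for all $(x,q,M)\in\R^d\times\R^m\times\Sb^m$ and all $N\ge0$,
\[
\Lambda^{-1}\tr N\;\le\;F(x,q,M+N)-F(x,q,M)\;\le\;\Lambda\,\tr N.
\]
\item[(iii)] For $x,x',q,q'$ in bounded sets, with $C$ depending on these sets,
\begin{equation}\label{Flip}
|F(x,q,M)-F(x',q',M)|\le C\big(|x-x'|(1+|q|+\|M\|)+|q-q'|\big).
\end{equation}
\end{itemize}

\noindent{\bf (H2)} For all $x,p\in\R^d$, the map $\nu\mapsto H(x,p+\nu)$ is strictly convex on $\ker\sigma(x)\trans$.

\vspace{2mm}
Compactness of trajectories is provided by either of the following conditions.

\vspace{2mm}
\noindent{\bf (HP)} The functions $\sigma,H,F$ are $2\pi\Z^d$-periodic in $x$, and \eqref{Flip} holds with a single constant. Moreover $|D_xH|\le C(1+|H|)$, and $H(x,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $x$.

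\vspace{2mm}
\noindent{\bf (HD)} For $\varphi\in C^2$ one has
\[
\Hc[\varphi]=\sup_{a}\inf_{a'}\big[\Lc^{a,a'}\varphi+f^{a,a'}\big],\qquad
\Lc^{a,a'}\varphi=b^{a,a'}\!\cdot D\varphi+\tfrac12\tr\big(\Sigma^{a,a'}(\Sigma^{a,a'})\trans D^2\varphi\big).
\]
The controls $a,a'$ range over compact metric spaces. The functions $b,\Sigma,f$ are continuous in $(x,a,a')$ and uniformly Lipschitz in $x$. For some $\gamma>0$ and all controls,
\[
(x-x')\cdot\big(b^{a,a'}(x)-b^{a,a'}(x')\big)+\tfrac12\|\Sigma^{a,a'}(x)-\Sigma^{a,a'}(x')\|^2\le-\gamma|x-x'|^2 .
\]

\begin{Example}
Let $G(M)=\sup_a\inf_{a'}\tr(A^{a,a'}M)$, where the matrices $A^{a,a'}$ are positive definite and depend continuously on controls in compact sets.

(i) Let $\sigma$ be any constant matrix, let $f$ be Lipschitz, and let $x\cdot Bx\le-\gamma|x|^2$. Then
\[
\partial_Tv=Bx\cdot Dv+\sqrt{1+|Dv|^2}+G(\sigma\trans D^2v\,\sigma)+f(x)
\]
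satisfies {\bf (H1)}, {\bf (H2)} and {\bf (HD)}. It describes a game for a degenerate Ornstein--Uhlenbeck process.

(ii) Let $s\in C^2(\R^d)$. The equation $\partial_Tv=H(x,Dv)+s(x)^2G(D^2v)$ has the form \eqref{eq}, with $\sigma=sI$ and $F=G\big(M-\frac12(Ds\otimes q+q\otimes Ds)\big)$. Condition {\bf (H2)} concerns only the points where $s=0$.

(iii) Every linear diffusion $\tr(\sigma\sigma\trans D^2v)$ with $\sigma\in C^2$ is covered. It differs from $\tr\nabla_X^2v$ by a term linear in $Dv$, which can be included in $H$.
\end{Example}

\subsection{Doubling of variables and invariant sets}

Set $\Pc(M)=\Lambda\,\tr M^+-\Lambda^{-1}\tr M^-$. This function is monotone, subadditive and positively homogeneous, and $F(x,q,M)-F(x,q,N)\le\Pc(M-N)$.

Let $u$ be defined on a locally compact subset of $\R\times\R^d$. An \emph{upper jet} of $u$ at $(t,x)$ is a limit $(\tau,p,M)$ of triples $(\partial_t\varphi_j,D\varphi_j,\nabla_X^2\varphi_j)(t_j,x_j)$, where $\varphi_j\in C^2$ and $u-\varphi_j$ has a local maximum at $(t_j,x_j)\to(t,x)$. \emph{Lower jets} are defined with minima, and $\tau$ is omitted for functions of $x$ alone. Viscosity inequalities hold for jets.

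\begin{Lemma}\label{L:sums}
Let $u_1,u_2$ be continuous and $\Phi\in C^2$. Suppose that $u_1(t,x)-u_2(x')-\Phi(t,x,x',w)$ has a local maximum, where $w$ is an auxiliary Euclidean variable. For every $\eps>0$ there are, at the maximum point, an upper jet $(\partial_t\Phi,D_x\Phi,M)$ of $u_1$ and a lower jet $(-D_{x'}\Phi,N)$ of $u_2$ such that, for all constant vectors $\eta,\eta',e$,
\[
M\eta\cdot\eta-N\eta'\cdot\eta'\le Z^2\Phi+\eps(|\eta|^2+|\eta'|^2+|e|^2),\qquad
Z=\sigma(x)\eta\cdot D_x+\sigma(x')\eta'\cdot D_{x'}+e\cdot D_w .
\]
\end{Lemma}

This is \cite[Theorem 3.2]{CIL} applied to $u_1$, $-u_2$ and the zero function of $w$. The matrix attached to the zero function is nonnegative and can be dropped. The first-order terms of $Z^2\Phi$ convert the Euclidean Hessians into $M$ and $N$. For a subsolution and a supersolution of \eqref{eq} that both depend on $t$, \cite[Theorem 8.3]{CIL} gives the same inequality, with time components satisfying $\tau_1-\tau_2=\partial_t\Phi$.

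\begin{Lemma}\label{L:matrix}
Suppose that $M\eta\cdot\eta\le N\eta'\cdot\eta'+a|\eta|^2+b|\eta-\eta'|^2$ for all $\eta,\eta'\in\R^m$, with $a,b\ge0$. Then
\[
\Pc(M-N)\le-\kappa\Lambda^{-1}\|N\|+m\Lambda(a+b\kappa^2),\qquad 0\le\kappa\le(m\Lambda^2)^{-1}.
\]
\end{Lemma}

\begin{proof}
If $N=0$, take $\eta'=\eta$. Otherwise take $\eta'=\eta-\kappa N\eta/\|N\|$. This gives $M-N\le-2\kappa N^2/\|N\|+(\kappa^2\|N\|+a+b\kappa^2)I$, and we apply $\Pc$.
\end{proof}

For instance, let $\Phi$ be the sum of $|x-x'|^2/(2\delta)$ and a function of $t$. Put $\varrho=|x-x'|$, $p=(x-x')/\delta$ and $\eps=\delta\le1$. Then Lemma \ref{L:matrix} applies with $a=C(\varrho^2/\delta+\delta)$ and $b=C/\delta$. Choosing for $\kappa$ a large multiple of $\varrho$, we get from \eqref{Flip}, for small $\varrho$,
\begin{equation}\label{structure}
F(x,\sigma(x)\trans p,M)-F(x',\sigma(x')\trans p,N)\le C\big(\varrho+\varrho^2/\delta+\delta\big).
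\end{equation}
The constant is uniform for bounded $x,x',p$, and for all $x,x',p$ under {\bf (HP)}.

We shall also use Bony's invariance theorem \cite{Bony}, in the one-sided form of \cite{Red}.

\begin{Lemma}\label{L:bony}
Let $\Zc$ be a relatively closed subset of a Euclidean open set, and let $Y$ be a locally Lipschitz vector field. Suppose that $Y\chi(z)\ge0$ whenever a smooth function $\chi$ has a local minimum over $\Zc$ at $z$. Then forward integral curves of $Y$ starting in $\Zc$ remain in $\Zc$.
\end{Lemma}

\subsection{Wellposedness}

Under {\bf (HP)}, let $\Dc$ be the space of continuous periodic functions, set $V=0$, and consider periodic solutions. Under {\bf (HD)}, let $\Dc$ be the space of Lipschitz functions, set $V(x)=|x|^2$, and consider solutions with linear growth in $x$, locally uniformly in time.

\begin{Lemma}\label{L:apriori}
Assume {\bf (H1)}, and {\bf (HP)} or {\bf (HD)}. For each $h\in\Dc$, equation \eqref{eq} has a unique continuous solution $v(T,\cdot)=S_Th$. There are $C_*,\gamma>0$ such that, for all $\eps\ge0$ and $c\in\R$:
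\begin{itemize}
\item[\rm(i)] if $h_1\le h_2+c+\eps V$, then $S_Th_1\le S_Th_2+c+\eps(C_*+e^{-\gamma T}V)$;
\item[\rm(ii)] if $h\in\Dc\cap C^2$ has bounded first and second derivatives, then $S_Th$ is Lipschitz uniformly in $T$, and $|S_Th-h|\le C_hT(1+V)$;
\item[\rm(iii)] $\Hc[\varphi+\eps V]\le\Hc[\varphi]+\eps(C_*-\gamma V)$ for every $\varphi\in C^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
See Appendix \ref{A:apriori}.
\end{proof}

\section{Viscosity inequalities on a contact set}

This section is local and uses only {\bf (H1)}. In a neighborhood of a point $(t_0,x_0)$, let $U(t,x)$ be a Lipschitz solution of $\partial_tU=\Hc[U]$. Let $\psi(x)$ be an $L$-Lipschitz supersolution of the same equation, so that $\Hc[\psi]\le0$ in the viscosity sense. We suppose that
\[
U\le\psi,\qquad (t_0,x_0)\in K:=\{(t,x):U(t,x)=\psi(x)\}.
\]

\begin{Theorem}\label{T:contact}
There is $p_0\in\R^d$, $|p_0|\le L$, with the following property. If $\varphi\in C^2$ and the restriction of $U-\varphi$ to $K$ has a local maximum at $(t_0,x_0)$, then at this point
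\begin{gather*}
\sigma(x_0)\trans(D\varphi-p_0)=0,\qquad
\partial_t\varphi\le D_pH(x_0,p_0)\cdot(D\varphi-p_0),\\
H(x_0,p_0)+F(x_0,\nabla_X\varphi,\nabla_X^2\varphi)\ge0 .
\end{gather*}
\end{Theorem}

For smooth $U$ and $\psi$, one takes $p_0=DU(t_0,x_0)$. The statement then reflects the invariance of $K$ along the fields $X_i$ and along backward characteristics. The rest of the section proves it in general. We shrink the neighborhood when necessary.

\subsection{Regularity in the directions of the noise}

\begin{Lemma}\label{L:reg}
There are $C,\rho_0,\theta>0$ and a continuous $\R^m$-valued function, denoted by $\nabla_XU$, with the following properties. For $(t,x)$ near $(t_0,x_0)$, $0<\rho\le\rho_0$ and $\ell\in\R^m$, set
\[
g(y)=U(t,x+\sigma(x)y)-U(t,x)-\ell\cdot y .
\]
\begin{itemize}
\item[\rm(i)] $|g(y)-(\nabla_XU(t,x)-\ell)\cdot y|\le C|y|^{1+\theta}$ for $|y|\le\rho_0$.
\item[\rm(ii)] If $g\le S$ on $B_\rho$, with $S\ge\rho^2$, then $|g|\le CS$ on $B_{\rho/2}$ and $|\nabla_XU(t,x)-\ell|\le CS/\rho$.
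\item[\rm(iii)] If $g(y)\le\frac12My\cdot y+\rho^2$ on $B_\rho$, then $F(x,0,M)\ge-C(1+\rho\|M\|)$.
\end{itemize}
\end{Lemma}

\begin{proof}
See Appendix \ref{A:reg}.
\end{proof}

\subsection{A Bernstein inequality}

The remaining derivatives of $U$ need not exist on $K$. As a substitute we use
\[
\Nc(t,x,\xi)=\limsup_{\delta\downarrow0,\ (t',x')\to(t,x)}\frac{U(t',x')-\psi(x'+\delta\xi)}{\delta},\qquad\xi\in\R^d .
\]
This function is upper semicontinuous and equals $-\infty$ when $(t,x)\notin K$. On $K$ it is $L$-Lipschitz in $\xi$ and vanishes at $\xi=0$. Replacing $x'$ by $x'+\delta\sigma(x')\zeta$ and using Lemma \ref{L:reg}(i), we find
\begin{equation}\label{Nlin}
\Nc(t,x,\xi+\sigma(x)\zeta)=\Nc(t,x,\xi)-\zeta\cdot\nabla_XU(t,x),\qquad\zeta\in\R^m .
\end{equation}
Let $\xi_0$ maximize $\Nc(t_0,x_0,\xi)-\frac12|\xi|^2$. Define
\begin{equation}\label{defn}
\Theta(\xi)=\tfrac12|\xi|^2+\tfrac12|\xi-\xi_0|^2+c_0,\qquad
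n(t,x)=\max_\xi\big[\Nc(t,x,\xi)-\Theta(\xi)\big],
\end{equation}
where $c_0$ is chosen so that $n(t_0,x_0)=0$. The function $n$ is upper semicontinuous, bounded on $K$, and equal to $-\infty$ off $K$. On $K$ the maximizers $\xi$ in \eqref{defn} are bounded and satisfy $|D\Theta(\xi)|\le L$. At $(t_0,x_0)$ the only maximizer is $\xi_0$. We set
\[
p_0=-D\Theta(\xi_0),\qquad\alpha_0=D_pH(x_0,p_0),\qquad F_0(M)=H(x_0,p_0)+F(x_0,\sigma(x_0)\trans p_0,M).
\]
By \eqref{Nlin}, $\sigma(x_0)\trans p_0=\nabla_XU(t_0,x_0)$.

A sequence $(t_k,x_k)\to(t_0,x_0)$ is called \emph{admissible} if $n(t_k,x_k)\to0$. Its terms eventually lie in $K$. By upper semicontinuity, the corresponding maximizers $\xi_k$ tend to $\xi_0$, and so
\begin{equation}\label{adm}
-D\Theta(\xi_k)\longrightarrow p_0\qquad\text{along every admissible sequence.}
\end{equation}

We add a variable $y\in\R^m$, on which $U$ and $n$ do not depend. We write $\hn$ and $\hn^2$ for the gradient and symmetrized Hessian along the fields $\hat X_i=X_i+\partial_{y_i}$.

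\begin{Lemma}\label{L:bern}
Let $\varphi(t,x,y)$ be a polynomial of degree at most two, let $\chi(t,x,y)$ be smooth, and let $\mu\ge0$, $A>0$. Suppose that
\begin{equation}\label{bernfun}
n+\tfrac A2|\nabla_XU-\hn\varphi|^2+\mu(U-\varphi)-\chi
\end{equation}
has a local maximum at $(t,x,y)$, with $(t,x)\in K$. Let $\xi$ be a maximizer in \eqref{defn}, and set $p=-D\Theta(\xi)$, $\alpha=D_pH(x,p)$, $\zeta=A(\hn\varphi-\nabla_XU)$. Then there is $\Gamma\in\Sb^m$ such that
\[
H(x,p)+F(x,\sigma(x)\trans p,\Gamma)=0
\]
and, with $\Delta=\|\Gamma-\hn^2\varphi\|$,
\begin{multline}\label{bern}
\mu\big(\partial_t\varphi-\alpha\cdot(D\varphi-p)\big)+\partial_t\chi-\alpha\cdot D\chi+\frac A\Lambda\Delta^2\\
\le\Pc(\hn^2\chi)+C\mu\Delta+C\Big((1+|\zeta|)(1+|\zeta|+\Delta)+\frac{\mu|\zeta|}A+|\hn\chi|\Big).
\end{multline}
The constant $C$ does not depend on $\chi,\mu,A$. It depends on $\varphi$ only through a bound for its first and second derivatives at $(t,x,y)$.
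\end{Lemma}

\begin{proof}
See Appendix \ref{A:bern}.
\end{proof}

Take $\varphi=0$, $\mu=0$, $A=1$, and put $\bar n=n+\frac12|\nabla_XU|^2$. At a finite local maximum of $\bar n-\chi$ we obtain
\begin{equation}\label{bern0}
\partial_t\chi-\alpha\cdot D\chi\le\Pc(\hn^2\chi)+C(1+|\hn\chi|).
\end{equation}

\begin{Lemma}\label{L:Kinv}
For every $\eta\in\R^m$, the set $K$ is locally invariant under the flow of $\sigma\eta$.
\end{Lemma}

\begin{proof}
Let a smooth $\chi(t,x)$ have a local minimum over $K$, with value $0$. Adding a quartic term makes it strict. Then $\bar n-j\chi$ has local maxima at points of $K$ that converge to the minimum point as $j\to\infty$. Dividing \eqref{bern0} by $j$ gives $\partial_t\chi-C|D\chi|\le\Pc(\nabla_X^2\chi)$ at that point. The same holds for $\chi-b\chi^2$, $b>0$, so that $\Pc(\nabla_X^2\chi-2b\nabla_X\chi\otimes\nabla_X\chi)$ is bounded below as $b\to\infty$. Hence $\nabla_X\chi=0$, and Lemma \ref{L:bony} applies.
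\end{proof}

\subsection{Blow-ups}

Set
\[
Q(y)=\tfrac12\sum_{i,j}y_iy_j(DX_i\,X_j)(x_0),\qquad c_{ji}=(DX_i\,X_j-DX_j\,X_i)(x_0)=[X_j,X_i](x_0).
\]
Let $E\subset\R^d$ be the span of the vectors $c_{ji}$, and let $\omega^\perp$ be the projection of $\omega\in\R^d$ on $E^\perp$. For $z=(s,y,\omega)\in\R\times\R^m\times\R^d$ define
\[
z*z'=\Big(s+s',\;y+y',\;\omega+\omega'+\tfrac12\sum_{i,j}y_jy'_ic_{ji}\Big),\qquad
Y_i=\partial_{y_i}+\tfrac12\sum_jy_jc_{ji}\cdot D_\omega .
\]
The fields $Y_i$ are left invariant for this group law, and $\nabla_Y,\nabla_Y^2$ are defined as $\nabla_X,\nabla_X^2$. The set
\[
\Pi=(-\infty,0]\times\R^m\times E
\]
is stable under the product and under the dilations $\delta_\rho z=(\rho^2s,\rho y,\rho^2\omega)$.

A \emph{blow-up} consists of an admissible sequence $(t_k,x_k)$, positive radii $r_k\to0$, and vectors $\ell_k\in\R^m$. We associate with it
\begin{align*}
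\pi_k(z)&=\big(t_k+r_k^2s,\;x_k+r_k\sigma(x_k)y+r_k^2(Q(y)+\omega-s\alpha_0)\big),\\
G_k(z)&=r_k^{-2}\big(U(\pi_k(z))-U(t_k,x_k)-r_k\ell_k\cdot y\big).
\end{align*}
The functions $G_k$ vanish at $0$ and are Lipschitz in $(s,\omega)$, uniformly in $k$.

The map $z\mapsto(\pi_k(z),r_ky)$ is a diffeomorphism. We use it to regard functions of $z$ as functions of the variables of Lemma \ref{L:bern}. Under this identification, Taylor's formula gives
\begin{equation}\label{fields}
r_k^2(\partial_t-\alpha\cdot D)=\partial_s+(\alpha_0-\alpha)\cdot D_\omega,\qquad
r_k\hat X_i\longrightarrow Y_i\quad\text{in }C^1_{\rm loc}.
\end{equation}
It also shows that the map $\pi'_k$ with center $\pi_k(z)$ and the same radius $r_k$ satisfies
\begin{equation}\label{chart}
\pi'_k(z')=\pi_k\big(z*z'+(0,0,o(1))\big),\qquad\text{locally uniformly in }z,z'.
\end{equation}

\begin{Lemma}\label{L:prop}
Let $\Zc\subset\R\times\R^m\times\R^d$ be closed with $0\in\Zc$, and let $\kappa>0$, $0\le\eps<1/\Lambda$. Suppose that
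\[
\kappa\,\partial_s\chi\le\Pc(\nabla_Y^2\chi)+\eps\|\nabla_Y^2\chi\|
\]
at every point where a smooth $\chi$ has a strict local minimum over $\Zc$. Then $\Pi\subset\Zc$.
\end{Lemma}

\begin{proof}
The inequality extends to all local minima by adding a quartic term. As in Lemma \ref{L:Kinv}, the use of $\chi-b\chi^2$ shows that $\nabla_Y\chi=0$ at such points. Thus $\Zc$ is invariant under the flows of $\pm Y_i$. Their commutators are the translations in the directions $c_{ji}$, so membership in $\Zc$ depends only on $(s,\omega^\perp)$. For functions $\chi$ of these variables, $\nabla_Y^2\chi=0$, and hence $\partial_s\chi\le0$ at minima. By Lemma \ref{L:bony}, $\Zc$ is invariant under the forward flow of $-\partial_s$.
\end{proof}

\begin{Lemma}\label{L:blow}
Every blow-up has the following properties.
\begin{itemize}
\item[\rm(i)] If $G_k(0,\cdot,0)$ is locally bounded above, uniformly in $k$, then $\ell_k\to\sigma(x_0)\trans p_0$, and a subsequence of $(G_k)$ converges locally uniformly.
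\item[\rm(ii)] For each $z\in\Pi$ there are, along a subsequence, points $z_k\to z$ such that $\pi_k(z_k)$ is admissible.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By the Lipschitz bound in $\omega$, Lemma \ref{L:reg}(ii) applies at $(t_k,x_k)$ with $\rho=Rr_k$ and $S=C_Rr_k^2$, for any $R$. Together with the Lipschitz bound in $(s,\omega)$, it shows that $(G_k)$ is locally bounded. We now apply the same lemma at $\pi_k(z)$ with $\rho=r_k$, using \eqref{chart}. It gives $|\nabla_XU(\pi_k(z))-\ell_k|\le Cr_k$, locally uniformly in $z$. In particular $\ell_k\to\nabla_XU(t_0,x_0)$. Moreover, the derivatives of $G_k$ along the fields $r_k\hat X_i$ are almost everywhere the components of $r_k^{-1}(\nabla_XU\circ\pi_k-\ell_k)$. By \eqref{fields}, the $G_k$ are locally Lipschitz in $y$ as well, uniformly in $k$.

(ii) Let $\Zc$ be the set of all points $z\in\R\times\R^m\times\R^d$ with the stated property. It is closed and contains $0$. Let $\chi$ have a strict minimum over $\Zc\cap B$ at the center $z$ of a closed ball $B$, and take $z_k\to z$ as in the definition of $\Zc$. By upper semicontinuity of $\bar n$, we can choose $\eps_k\downarrow0$ such that
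\[
r_k^2+\sup_B\bar n\circ\pi_k-\bar n(\pi_k(z_k))=o(\eps_k).
\]
Let $z_k'$ maximize $\bar n\circ\pi_k-\eps_k\chi$ on $B$. Then $\pi_k(z'_k)$ is admissible and $\chi(z'_k)\le\chi(z)+o(1)$, so $z'_k\to z$. Apply \eqref{bern0} to $\eps_k\chi$ and multiply by $r_k^2/\eps_k$. By \eqref{adm} and \eqref{fields}, the limit is $\partial_s\chi\le\Pc(\nabla_Y^2\chi)$ at $z$. We conclude by Lemma \ref{L:prop}.
\end{proof}

We now treat blow-ups whose limit on $\Pi$ is a polynomial
\begin{equation}\label{poly}
P(z)=\tau s+\tfrac12My\cdot y+c\cdot\omega,\qquad(\tau,M,c)\in\R\times\Sb^m\times E.
\end{equation}
Note that $\partial_sP=\tau$ and $\nabla_Y^2P=M$ everywhere.

\begin{Lemma}\label{L:flat}
If $G_k\to P$ locally uniformly on $\Pi$, then $\tau+\alpha_0\cdot p_0\le0$ and $F_0(M)=0$.
\end{Lemma}

\begin{proof}
\emph{Step 1. Smallness of the gradient near $\Pi$.} Let $\varphi_k=U(t_k,x_k)+r_k\ell_k\cdot y+r_k^2P(z)$, so that $U-\varphi_k=r_k^2(G_k-P)$. In the variables of Lemma \ref{L:bern}, $\varphi_k$ is a polynomial of degree at most two. Its first and second derivatives are bounded when $z$ is bounded. By the Lipschitz bound in $\omega$,
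\[
|G_k-P|\le C|\omega^\perp|+o(1)\qquad\text{on bounded subsets of }\{s\le0\}.
\]
Let $B$ be the closed ball of radius $1/2$ centered at $z_*=(-1,0,0)$. For $z\in B$, consider the function $g$ of Lemma \ref{L:reg} at the point $\pi_k(z)$, with $\ell=\hn\varphi_k$. By \eqref{chart} and Taylor's formula for $\varphi_k$, we have $g\le Cr_k^2(|\omega^\perp|+\rho^2+o(1))$ on $B_{\rho r_k}$, uniformly for $\rho\le1$. Choosing $\rho^2=|\omega^\perp|+o(1)$ in Lemma \ref{L:reg}(ii), we get
\begin{equation}\label{smallgrad}
r_k^{-2}|\nabla_XU-\hn\varphi_k|^2\le C|\omega^\perp|+o(1)\qquad\text{on }B.
\end{equation}

\emph{Step 2. An interior maximum.} Fix $a,b,j>0$ and set
\[
W_k=G_k-P+\frac a{2r_k^2}|\nabla_XU-\hn\varphi_k|^2,\qquad\chi_0=b|z-z_*|^2+j|\omega^\perp|^2 .
\]
Then $|W_k|\le C_a|\omega^\perp|+o(1)$ on $B$. Take $z_k\to z_*$ as in Lemma \ref{L:blow}(ii), and choose $\eps_k\downarrow0$ with
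\[
r_k^2+\sup_Bn\circ\pi_k-n(\pi_k(z_k))=o(\eps_k).
\]
Let $z_k'$ maximize $n\circ\pi_k+\eps_k(W_k-\chi_0)$ on $B$. Comparison with $z_k$ shows that $\pi_k(z'_k)$ is admissible and that $\chi_0\le C_a|\omega^\perp|+o(1)$ at $z_k'$. Hence $b|z'_k-z_*|^2\le C_a^2/(4j)+o(1)$. We fix $j$ so large that $z_k'$ is interior to $B$ for large $k$.

\emph{Step 3. Conclusion.} The function just maximized is \eqref{bernfun}, with $\mu=\eps_k/r_k^2$, $A=a\mu$ and $\chi=\eps_k\chi_0$. By \eqref{smallgrad}, $|\zeta|\le Ca\eps_k/r_k$. Therefore $1/\mu$, $|\zeta|^2/\mu$, $|\zeta|/A$ and $|\hn\chi|/\mu$ all tend to $0$. The fields $\partial_s$ and $Y_i$ annihilate $\omega^\perp$, so $|\partial_s\chi_0|+\|\nabla_Y^2\chi_0\|\le Cb$ on $B$, whatever $j$ is. Dividing \eqref{bern} by $\mu$ and using \eqref{adm} and \eqref{fields}, we find
\[
\tau+\alpha_0\cdot p_0+\frac a\Lambda\Delta_k^2\le Cb+C\Delta_k+o(1)(1+\Delta_k),
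\]
where $C$ does not depend on $a,b,j$. Thus the matrices $\Gamma_k$ are bounded, and any limit $\Gamma$ satisfies
\[
F_0(\Gamma)=0,\qquad\tau+\alpha_0\cdot p_0+\frac a{2\Lambda}\|\Gamma-M\|^2\le C\Big(b+\frac1a\Big).
\]
Let $a\to\infty$ and $b\to0$.
\end{proof}

\subsection{The extremal blow-up: proof of Theorem \ref{T:contact}}

Let $\Tc$ be the set of pairs $(\tau,M)$ for which there are $c\in E$ and a blow-up such that $G_k\le P+o(1)$ locally uniformly on $\Pi$, with $P$ as in \eqref{poly}.

\vspace{1mm}
\emph{Step 1. The set $\Tc$ is closed, and $\tau\le C$, $F_0(M)\ge-C$ on $\Tc$.} The Lipschitz bound of $G_k$ in $(s,\omega)$ gives $\tau\le C$ and $|c|\le C$. Closedness follows by a diagonal argument. The same bound gives $G_k(0,y,-Q(y))\le\frac12(M+CI)y\cdot y+o(1)$ for $|y|\le1$. Lemma \ref{L:reg}(iii), with $\rho=r_k$, then yields $F_0(M)\ge-C$.

\vspace{1mm}
\emph{Step 2. Suppose that $G_k\to G$ locally uniformly for some blow-up. If $\chi$ is smooth and $G-\chi$ has a local maximum over $\Pi$ at $z$, then $(\partial_s\chi(z),\nabla_Y^2\chi(z))\in\Tc$.}

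Take $z_k\to z$ as in Lemma \ref{L:blow}(ii). For fixed $\rho>0$, consider the blow-up with centers $\pi_k(z_k)$, radii $\rho r_k$ and vectors $\ell_k+r_k\nabla_Y\chi(z)$. By \eqref{chart}, its rescaled functions converge locally uniformly to
\[
z'\longmapsto\rho^{-2}\big(G(z*\delta_\rho z')-G(z)-\rho\nabla_Y\chi(z)\cdot y'\big).
\]
As $\rho\to0$, this function is bounded above, locally uniformly on $\Pi$, by
\[
\partial_s\chi(z)s'+\tfrac12\nabla_Y^2\chi(z)y'\cdot y'+D_\omega\chi(z)\cdot\omega'+o(1).
\]
A diagonal argument proves the claim, with $c$ the projection of $D_\omega\chi(z)$ on $E$.

\vspace{1mm}
\emph{Step 3. We have $\tau+\alpha_0\cdot p_0\le0$ and $F_0(M)\ge0$ on $\Tc$.} We may assume $\Tc\ne\emptyset$. Fix $\kappa>0$ and $0<\eps<1/\Lambda$. By Step 1, the function
\[
J(\tau,M)=\kappa(\tau+\alpha_0\cdot p_0)-F_0(M)-\eps\|M\|
\]
has compact superlevel sets in $\Tc$, so it attains its maximum at some $(\tau_*,M_*)$. Take a corresponding polynomial $P$ and blow-up. By Lemma \ref{L:blow}(i), we may suppose that $G_k\to G$. Then $G\le P$ on $\Pi$, and the closed set $\Zc=\{z\in\Pi:G(z)=P(z)\}$ contains $0$.

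Let $\chi$ have a strict local minimum over $\Zc$ at $z$. As $\delta\downarrow0$, the function $G-P-\delta\chi$ has local maxima over $\Pi$ at points $z_\delta\to z$. By Step 2, the pair $(\tau_*+\delta\partial_s\chi,\,M_*+\delta\nabla_Y^2\chi)$, evaluated at $z_\delta$, belongs to $\Tc$. Its value under $J$ is at most $J(\tau_*,M_*)$. Dividing by $\delta$ and passing to the limit, we obtain
\[
\kappa\,\partial_s\chi(z)\le\Pc(\nabla_Y^2\chi(z))+\eps\|\nabla_Y^2\chi(z)\|.
\]
Lemma \ref{L:prop} now gives $G=P$ on $\Pi$, and Lemma \ref{L:flat} gives $J(\tau_*,M_*)\le0$. Thus $J\le0$ on $\Tc$. We let $\eps\to0$, and then $\kappa\to\infty$ or $\kappa\to0$.

\vspace{1mm}
\emph{Step 4. Conclusion.} Let $\varphi$ be as in the theorem. Consider a blow-up with $(t_k,x_k)=(t_0,x_0)$ and $\ell_k=\nabla_X\varphi(t_0,x_0)$. By Lemma \ref{L:Kinv}, the time-one flow of $r_k\sigma y$ carries $(t_0,x_0)$ to a point of $K$, and this point is at distance $o(r_k^2)$ from $\pi_k(0,y,0)$. Hence $G_k(0,\cdot,0)$ is locally bounded above. By Lemma \ref{L:blow}(i), $\nabla_X\varphi(t_0,x_0)=\sigma(x_0)\trans p_0$, and we may suppose that $G_k\to G$.

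By Lemma \ref{L:blow}(ii), each $z\in\Pi$ is a limit of points $z_k$ with $\pi_k(z_k)\in K$. Taylor's formula for $\varphi$ at $(t_0,x_0)$ then gives
\[
G(z)\le(\partial_t\varphi-\alpha_0\cdot D\varphi)s+\tfrac12\nabla_X^2\varphi\,y\cdot y+D\varphi\cdot\omega\qquad\text{on }\Pi .
\]
So $(\partial_t\varphi-\alpha_0\cdot D\varphi,\nabla_X^2\varphi)\in\Tc$, and Step 3 gives the two inequalities. \qed

\section{Convergence of solutions}

\begin{Theorem}\label{T:main}
Assume {\bf (H1)}, {\bf (H2)}, and {\bf (HP)} or {\bf (HD)}. There is $\lambda\in\R$ such that, for every $h\in\Dc$, the solution of \eqref{eq} satisfies
\[
v(T,\cdot)-\lambda T\longrightarrow\phi\qquad\text{locally uniformly, as }T\to\infty,
\]
where $\phi$ is a continuous solution of \eqref{erg}, which depends on $h$.
\end{Theorem}

\subsection{A Liouville property}

\begin{Proposition}\label{P:liouville}
Under the assumptions of Theorem \ref{T:main}, let $u$ solve $\partial_tu=\Hc[u]$ on $\R\times\R^d$, and let it be periodic in $x$ under {\bf (HP)}. Suppose that, for some $L>0$,
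\begin{equation}\label{entire}
|u(t,x)-u(s,x')|\le L\big(|x-x'|+\min(1,|t-s|)\big).
\end{equation}
Then $u$ does not depend on $t$.
\end{Proposition}

\begin{proof}
In Steps 1--3 we show that $u$ is nonincreasing in $t$. Suppose it is not. Then, for some $\beta>0$,
\begin{equation}\label{gap}
\mu_0:=\sup_{x\in\R^d,\ s\le t}\big[u(t,x)-u(s,x)-\beta(t-s)\big]>0 .
\end{equation}

\emph{Step 1. The contact set.} The supremum is unchanged if $x$ is restricted to a large ball. This is clear under {\bf (HP)}. Under {\bf (HD)}, fix $R^2>C_*$ and $\tau\ge0$. Let $m_1$ and $m_2$ be the suprema of $w=u(\cdot+\tau,\cdot)-u$ over $\R\times\R^d$ and over $\R\times B_R$. Then $w\le m_2+(m_1-m_2)V/R^2$. Lemma \ref{L:apriori}(i), with initial time tending to $-\infty$, gives $m_1\le m_2+C_*(m_1-m_2)/R^2$. Hence $m_1=m_2$.

Along a maximizing sequence in \eqref{gap}, $t-s$ is bounded. We replace $u$ by a locally uniform limit of its time translates along such a sequence. This preserves the hypotheses and the value $\mu_0$, and the supremum is now attained. Every maximizer satisfies $\mu_0/L\le t-s\le L/\beta$. Thus the set
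\[
K=\{(t,x):(x,s,t)\text{ is a maximizer in \eqref{gap} for some }s\}
\]
is closed and nonempty.

\emph{Step 2. A strict inequality on $K$.} Fix $(t_0,x_0)\in K$, put $s_0=t_0-\mu_0/(2L)$, and set
\[
U(t,x)=u(t,x)-\beta t,\qquad\psi(x)=\mu_0+\min_{s\le s_0}\big[u(s,x)-\beta s\big].
\]
For $|t-t_0|<\mu_0/(4L)$ we have $U\le\psi$, with equality exactly on $K$. The function $\psi$ is $L$-Lipschitz. At $x_0$, every minimizer satisfies $s\le t_0-\mu_0/L$, so for $x$ near $x_0$ the minimum is attained at some $s<s_0$. It follows that $\Hc[\psi]\le\beta$ near $x_0$ in the viscosity sense. Theorem \ref{T:contact} therefore applies, with $H-\beta$ in place of $H$.

Suppose that $u-\varphi$ has a local maximum over $K$ at $(t_0,x_0)$. With $\nu=D\varphi-p_0$ and $\alpha_0=D_pH(x_0,p_0)$, we obtain
\[
\sigma(x_0)\trans\nu=0,\qquad\partial_t\varphi\le\beta+\alpha_0\cdot\nu,\qquad
\Hc[\varphi]\ge\beta+\alpha_0\cdot\nu+\mathcal B,
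\]
where $\mathcal B=H(x_0,p_0+\nu)-H(x_0,p_0)-\alpha_0\cdot\nu$. By {\bf (H2)}, $\mathcal B\ge0$.

Let $|x_0|<R$. Since $|p_0|\le L$, there is $\nu_R>0$ such that $|\alpha_0\cdot\nu|\le\beta/2$ when $|\nu|\le\nu_R$. By {\bf (H2)}, $\mathcal B$ has a minimum $c_R>0$ on the compact set
\[
\{(x_0,p_0,\nu):|x_0|\le R,\ |p_0|\le L,\ |\nu|=\nu_R,\ \sigma(x_0)\trans\nu=0\};
\]
we take $c_R=1$ if this set is empty. By convexity, $\mathcal B\ge c_R$ also for $|\nu|\ge\nu_R$. Consequently, every upper jet $(\tau,p,M)$ of $u|_K$ at a point $(t,x)$ satisfies
\begin{equation}\label{strict}
H(x,p)+F(x,\sigma(x)\trans p,M)\ \ge\
\begin{cases}
\tau&\text{in all cases},\\
\min(\beta/2,\ \tau+c_R)&\text{if }|x|<R.
\end{cases}
\end{equation}

\emph{Step 3. Contradiction.} The function $\underline u=\inf_tu(t,\cdot)$ is a Lipschitz stationary supersolution, and $0\le u-\underline u\le L$. For $\eps,\delta\in(0,1)$, maximize
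\[
u(t,x)-(\underline u+\eps V)(x')-\frac{|x-x'|^2}{2\delta}-\eps^2\sqrt{1+t^2}
\]
over $(t,x)\in K$ and $x'\in\R^d$. Under {\bf (HP)}, choose $R$ so that $B_R$ contains a closed period cell, and take the maximizer with $|x|<R$. Under {\bf (HD)}, choose $R$ so that $C_*-\gamma R^2\le-1$.

For fixed $\eps$ and $\delta\to0$, the maximizers stay bounded and $|x-x'|=O(\delta)$. Lemma \ref{L:sums}, inequality \eqref{structure} and Lemma \ref{L:apriori}(iii) provide an upper jet of $u|_K$ with
\[
|\tau|\le\eps^2,\qquad H(x,p)+F(x,\sigma(x)\trans p,M)\le\eps(C_*-\gamma V(x))+o(1).
\]
By \eqref{strict}, either $\min(\beta/2,c_R-\eps^2)\le C_*\eps$, or $-\eps^2\le-\eps$. Both are false for small $\eps$.

\emph{Step 4. Stationarity.} We return to the original function $u$, which is now known to be nonincreasing in $t$. As $t\to-\infty$ it converges locally uniformly to a Lipschitz stationary solution $\phi$. For each $\eps>0$, we have $|u(t,\cdot)-\phi|\le\eps(1+V)$ when $-t$ is large. By Lemma \ref{L:apriori}(i), $|u-\phi|\le\eps(1+C_*+V)$ at all later times. Hence $u=\phi$.
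\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\emph{Step 1. The ergodic constant.} Let $h$ be as in Lemma \ref{L:apriori}(ii), and put $a(T)=v(T,0)-h(0)$. The uniform Lipschitz bound gives $|S_Th-h-a(T)|\le C(1+V)$. Applying $S_{T'}$ and Lemma \ref{L:apriori}(i), we get
\[
|a(T+T')-a(T)-a(T')|\le C.
\]
Thus $a+C$ is subadditive and $a-C$ is superadditive. It follows that $a(T)/T$ has a finite limit $\lambda$, and that $|a(T)-\lambda T|\le C$. By Lemma \ref{L:apriori}(i), $\lambda$ does not depend on $h$. Replacing $H$ by $H-\lambda$, we may assume that $\lambda=0$.

\emph{Step 2. Regular initial conditions.} We now have $|S_\tau h-h|\le C\min(1,\tau)(1+V)$, and therefore
\[
|v(T+\tau,\cdot)-v(T,\cdot)|\le C\min(1,\tau)\big(1+e^{-\gamma T}V\big).
\]
Along some sequence $T_j\to\infty$, the functions $v(T_j+\cdot,\cdot)$ converge locally uniformly to a solution on $\R\times\R^d$ satisfying \eqref{entire}. By Proposition \ref{P:liouville}, the limit is a stationary solution $\phi$. Given $\eps>0$, the uniform Lipschitz bound implies that $|v(T_j,\cdot)-\phi|\le\eps(1+V)$ for large $j$. Lemma \ref{L:apriori}(i) then gives $|v(T,\cdot)-\phi|\le\eps(1+C_*+V)$ for all $T\ge T_j$.

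\emph{Step 3. General initial conditions.} By mollification, each $h\in\Dc$ is a uniform limit of initial conditions of the previous kind. Since $S_T$ does not increase uniform distances, $S_Th$ is Cauchy on compact sets as $T\to\infty$. Its limit solves \eqref{erg} by stability. \qed

\subsection{Failure of convergence for the It\^o Hessian}

\begin{Proposition}\label{P:counter}
Let $d=3$ and $m=2$. There are smooth periodic $\sigma$ and $b$, and a concave uniformly elliptic $G:\Sb^2\to\R$, such that
\begin{equation}\label{ito}
\partial_Tv=\tfrac12|Dv|^2+b(x)\cdot Dv+G(\sigma\trans D^2v\,\sigma)
\end{equation}
has a smooth solution that is periodic in space, and periodic and nonconstant in time.
\end{Proposition}

\begin{proof}
Let $k(x_1,x_2)=\cos x_1+\cos x_2+\cos(x_1+x_2)$. Its Hessian never vanishes, because the three cosines cannot vanish together. Define
\[
\rho=\Big(\frac{1+|Dk|^2}{\|D^2k\|^2}\Big)^{1/4},\qquad X_i=\rho\,(\partial_i-\partial_ik\,\partial_3)\quad(i=1,2),\qquad b=(0,\,0,\,1-\rho^2\tr D^2k),
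\]
and
\[
G(M)=\min_{N\in\Sb^2,\ \|N\|\le1/2}\big[\tr((I-N)M)+\tfrac12\|N\|^2\big].
\]
Then $G$ is concave and satisfies {\bf (H1)}(ii) with $\Lambda=2$. Moreover $G(M)=\tr M-\frac12\|M\|^2$ for $\|M\|\le1/2$.

Let $v=\eps\sin(x_3+k+T)$ and $w=\partial_Tv$. Since $X_i(x_3+k)=0$, we have
\[
Dv=w\,(Dk,1),\qquad\sigma\trans D^2v\,\sigma=w\rho^2D^2k,\qquad\|\sigma\trans D^2v\,\sigma\|^2=|Dv|^2.
\]
For small $\eps>0$ the two quadratic terms in \eqref{ito} cancel. The right-hand side is then $w(1-\rho^2\tr D^2k)+w\rho^2\tr D^2k=w$.
\end{proof}

\begin{Remark}
With $\nabla_X^2v$ in place of $\sigma\trans D^2v\,\sigma$, the same data satisfy {\bf (H1)}, {\bf (H2)} and {\bf (HP)}, so all periodic solutions converge. Equation \eqref{ito} can also be written in the form \eqref{eq} with the fields $\partial_1,\partial_2,\partial_3$ and a degenerate elliptic $F$. Hence the positive lower bound in {\bf (H1)}(ii) cannot be dropped. Strictness in {\bf (H2)} cannot be dropped either: if $d=1$, $\sigma=0$, $F(M)=M$, and $H$ is convex and superlinear with $H(p)=p$ on $[-1,1]$, then $\sin(x+T)$ is a solution.
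\end{Remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{L:apriori}}\label{A:apriori}

\emph{Dissipative case.} By \cite{BL}, equation \eqref{eq} has a unique continuous solution with linear growth. It is a value function of the game with generators $\Lc^{a,a'}$, running reward $f$ and terminal reward $h$. Dissipativity gives $\Lc^{a,a'}V\le C-\gamma V$, which proves (iii). As in \cite[Lemma 2.1]{CFP}, It\^o's formula shows that two state processes driven by the same controls satisfy
\[
\E|x_t|^2\le C/\gamma+e^{-\gamma t}|x_0|^2,\qquad\E|x_t-x'_t|^2\le e^{-2\gamma t}|x_0-x_0'|^2 .
\]
These bounds are uniform in the controls. The first gives (i). The second gives $\mathrm{Lip}(S_Th)\le\mathrm{Lip}(h)+\mathrm{Lip}(f)/\gamma$. The rest of (ii) follows from It\^o's formula and $|\Lc^{a,a'}h|+|f^{a,a'}|\le C_h(1+V)$.

\vspace{1mm}
\emph{Periodic case.} Here (iii) is trivial and (i) is the comparison principle. Let $h\in C^2$ be periodic, and let $R>\mathrm{Lip}(h)$. Replace $H$ by a bounded Lipschitz periodic function that agrees with it for $|p|\le R$. By \eqref{structure}, the comparison principle holds \cite[Section 8]{CIL}. Perron's method, with barriers $h\pm C_0t$ and $C_0=\sup|\Hc[h]|$, gives a solution $v$. By comparison, $v$ is $C_0$-Lipschitz in time.

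We claim that $v$ is $R$-Lipschitz in space if $R$ is large. Otherwise, for some $T,\eps>0$, the function $v(t,x)-v(t,x')-R|x-x'|-\eps/(T-t)$ has a positive maximum. There $t>0$ and, by periodicity, $\varrho=|x-x'|\in(0,C]$. We obtain an upper jet $(\tau_1,p,M)$ and a lower jet $(\tau_2,p,N)$ with $|p|=R$, $-C_0\le\tau_2\le\tau_1\le C_0$ and
\[
M\eta\cdot\eta\le N\eta'\cdot\eta'+CR\big(\varrho|\eta|^2+\varrho^{-1}|\eta-\eta'|^2\big).
\]
The constants do not depend on $R$. Put $\bar H=H(x',p)$, so that $\bar H/R\to\infty$ as $R\to\infty$. For large $R$, the supersolution inequality gives $\|N^-\|\ge\bar H/C$. Taking $\eta=0$ gives $N\ge-CR\varrho^{-1}I$. Hence $\varrho\le CR/\bar H$, which is small. By Gronwall's lemma, $|H(x,p)-\bar H|\le C\varrho\bar H$. Subtracting the two viscosity inequalities and using Lemma \ref{L:matrix}, we find
\[
0\le C\varrho\|N\|-\kappa\Lambda^{-1}\|N\|+CR(\varrho+\kappa^2/\varrho).
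\]
With $\kappa=\Lambda(C+1)\varrho$ this yields $\|N\|\le C'R$, which contradicts $\|N^-\|\ge\bar H/C$.

Thus $v$ solves the original equation and satisfies (ii). Any continuous periodic solution can be compared with $v$ by \eqref{structure}, because the gradients in the doubling argument are bounded by $R$. Uniform approximation of the initial condition now gives existence, uniqueness and (i) for all $h\in\Dc$. \qed

\subsection{Proof of Lemma \ref{L:reg}}\label{A:reg}

\emph{Step 1. Approximation by a uniformly elliptic problem.} Fix $(t,x)$ and let $f=U(t,\cdot)$. Since $U$ is Lipschitz, penalizing the time variable shows that $-C\le F(\cdot,0,\nabla_X^2f)\le C$ in the viscosity sense. Set
\[
\bar x(y)=x+\sigma(x)y,\qquad\bar F(y,M)=F(\bar x(y),0,M)-F(\bar x(y),0,0),
\]
and, for $|y|\le\rho$,
\[
f^+(y)=\max_{x'}\Big[f(x')-\frac{|x'-\bar x(y)|^2}{\rho^2}\Big],\qquad
f^-(y)=\min_{x'}\Big[f(x')+\frac{|x'-\bar x(y)|^2}{\rho^2}\Big].
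\]
Then $|f^\pm-f\circ\bar x|\le C\rho^2$, and the optimal points satisfy $|x'-\bar x(y)|\le C\rho^2$.

Let $\chi$ touch $f^+$ from above at $y\in B_\rho$. Apply Lemma \ref{L:sums} to the single function $f$, with auxiliary variable $y$ and $e=\eta$. It gives an upper jet $(p,M)$ of $f$ at the optimal point $x'$ such that
\[
M\eta\cdot\eta\le D^2\chi\,\eta\cdot\eta+2\rho^{-2}|(\sigma(x')-\sigma(x))\eta|^2+C|\eta|^2 .
\]
Since $|x'-x|\le C\rho$, we get $F(x',0,D^2\chi)\ge-C$. The function $f^+$ is semiconvex, so $D^2\chi\ge-C\rho^{-2}I$. If $\|D^2\chi\|\ge C'\rho^{-2}$ with $C'$ large, ellipticity gives $\bar F(y,D^2\chi)\ge0$. Otherwise, \eqref{Flip} and $|x'-\bar x(y)|\le C\rho^2$ give $\bar F(y,D^2\chi)\ge-C$. Thus $\bar F(y,D^2f^+)\ge-C$ in the viscosity sense, and likewise $\bar F(y,D^2f^-)\le C$.

The operator $\bar F$ is uniformly elliptic with Lipschitz dependence on $y$, so comparison holds and its Dirichlet problem on a ball is solvable \cite{IL}. Let $w$ solve $\bar F(y,D^2w)=0$ in $B_\rho$, with $w=g$ on the boundary. The functions $g$ and $f\circ\bar x$ differ by an affine function. Comparing $w$ with $f^\pm$, corrected by this affine function and by multiples of $\rho^2$ and $\rho^2-|y|^2$, we obtain
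\begin{equation}\label{approx}
|g-w|\le C\rho^2\qquad\text{on }B_\rho .
\end{equation}

\emph{Step 2. Consequences.} The first assertion of (ii) follows from \eqref{approx} and the Harnack inequality \cite[Theorem 4.3]{CC}, applied to the nonnegative function $S+C\rho^2-w$.

For small $\rho_0$, the function $w$ satisfies interior $C^{1,\theta'}$ estimates for some $\theta'\in(0,1)$ \cite[Corollary 5.7 and Theorem 8.3]{CC}. Let $e(\rho)$ be the uniform distance on $B_\rho$ from $g$ to the affine functions. By \eqref{approx},
\[
e(\kappa\rho)\le C\kappa^{1+\theta'}e(\rho)+C\rho^2,\qquad0<\kappa\le1/2 .
\]
Fix $\theta\in(0,\theta')$ and iterate with $C\kappa^{\theta'-\theta}\le1/2$. This gives $e(\kappa^j\rho)\le C\kappa^{j(1+\theta)}(e(\rho)+\rho^2)$. The corresponding affine approximations converge geometrically. Hence $g$ is differentiable at $0$, and
\[
|g(y)-Dg(0)\cdot y|\le C\big(e(\rho)+\rho^2\big)(|y|/\rho)^{1+\theta},\qquad|y|\le\rho .
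\]
Set $\nabla_XU(t,x)=Dg(0)+\ell$. The last inequality with $\rho=\rho_0$ is (i). It shows that $\nabla_XU$ is a uniform limit of continuous difference quotients, and so is continuous. The same inequality on $B_{\rho/2}$ gives the second assertion of (ii).

Under the hypothesis of (iii), \eqref{approx} shows that $w-\frac12My\cdot y-C_1|y|^2$ has an interior maximum if the constant $C_1$ is large. There $\bar F(y,M+2C_1I)\ge0$, and (iii) follows from {\bf (H1)}. \qed

\subsection{Proof of Lemma \ref{L:bern}}\label{A:bern}

\emph{Step 1. Doubling of variables.} Regard $\xi$ and $\zeta$ as variables and set
\[
\Phi(t,x,y,\xi,\zeta)=\Theta(\xi)+\frac{|\zeta|^2}{2A}-\zeta\cdot\hn\varphi+\mu\varphi+\chi .
\]
By \eqref{Nlin}, the maximum of $\Nc(t,x,\xi+\sigma(x)\zeta)+\mu U-\Phi$ with respect to $(\xi,\zeta)$ is the function \eqref{bernfun}. So this expression has a local maximum at the point $(t,x,y,\xi,\zeta)$ of the statement. We make it strict by adding to $\Phi$ the fourth power of the distance to that point. This contributes only to the terms $o(1)$ below.

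By the definition of $\Nc$, along some sequence $\delta\to0$ the function
\[
(1+\delta\mu)U(t,x)-\psi(x')-\delta\Phi,\qquad\text{where }\ \xi=\frac{x'-x}\delta-\sigma(x)\zeta,
\]
has local maxima at which $(t,x,y,\xi,\zeta)$ converges to the given point. We keep the same letters for these maxima and put $p=-D_\xi\Phi$. Apply Lemma \ref{L:sums} with $w=(y,\zeta)$ and $\eps=\delta^2$. We get an upper jet $(\tau,p',M)$ of $U$ at $(t,x)$ and a lower jet $(p,N)$ of $\psi$ at $x'$, with
\[
\tau=\delta\big(\mu\partial_t\varphi+\partial_t\chi+O(|\zeta|)+o(1)\big),\qquad
p'=p+\delta\big(\mu(D\varphi-p)+D\chi+O(|\zeta|)+o(1)\big).
\]
The constants in $O(\cdot)$ have the dependence allowed in the statement. The terms $o(1)$ tend to zero with $\delta$, all other parameters being fixed.

The derivatives in $\zeta$ and $y$ vanish at the maximum. Thus $\hn\varphi-\sigma(x)\trans p=\zeta/A+o(1)$ and $\mu D_y\varphi+D_y\chi=O(|\zeta|)+o(1)$. Since $|x-x'|\le C\delta(1+|\zeta|)$, it follows that
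\[
|\sigma(x)\trans p'-\sigma(x')\trans p|\le C\delta\big(1+|\zeta|+\mu|\zeta|/A+|\hn\chi|+o(1)\big).
\]
Subtracting the viscosity inequalities
\begin{equation}\label{two}
\tau\le H(x,p')+F(x,\sigma(x)\trans p',M),\qquad0\ge H(x',p)+F(x',\sigma(x')\trans p,N),
\end{equation}
and dividing by $\delta$, we obtain
\begin{multline}\label{first}
\mu\big(\partial_t\varphi-\alpha\cdot(D\varphi-p)\big)+\partial_t\chi-\alpha\cdot D\chi\\
\le\frac{\Pc(M-N)}\delta+C\Big((1+|\zeta|)(1+\|N\|)+\frac{\mu|\zeta|}A+|\hn\chi|\Big)+o(1).
\end{multline}

\emph{Step 2. The second-order inequality.} For $\eta,\vartheta\in\R^m$, take $\eta'=\eta+\delta\vartheta$ and $e=(\eta,\vartheta)$ in Lemma \ref{L:sums}. Then $Z\zeta=\vartheta$, $Z$ acts as $\eta\cdot\hat X$ on functions of $(t,x,y)$, and
\[
Z\xi=\frac{\sigma(x')-\sigma(x)}\delta\,\eta+(\sigma(x')-\sigma(x))\vartheta-D(\sigma\zeta)(x)\,\sigma(x)\eta .
\]
Since $\sigma\in C^2$ and $\xi$ is bounded, this gives
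\[
Z\xi=O\big((1+|\zeta|)|\eta|\big)+o(1)|\vartheta|,\qquad
Z^2\xi=[\sigma\vartheta,\sigma\eta]+O\big((1+|\zeta|)|\eta|^2\big)+o(1)(|\eta|^2+|\vartheta|^2).
\]
Define the $m\times m$ matrix $B$, at the limit point, by
\[
B\eta\cdot\vartheta=(\eta\cdot\hat X)(\vartheta\cdot\hat X)\varphi+\tfrac12p\cdot[\sigma\vartheta,\sigma\eta].
\]
Its symmetric part is $\hn^2\varphi$. Computing $Z^2\Phi$, we find
\begin{multline}\label{second}
(1+\delta\mu)M\eta\cdot\eta\le N(\eta+\delta\vartheta)\cdot(\eta+\delta\vartheta)
+\delta\Big(\frac{|\vartheta|^2}A-2B\eta\cdot\vartheta\\
+(\mu\hn^2\varphi+\hn^2\chi)\eta\cdot\eta+C(1+|\zeta|^2)|\eta|^2+o(1)(|\eta|^2+|\vartheta|^2)\Big).
\end{multline}

\emph{Step 3. The matrices $N$ are bounded.} In this step, $C'$ may depend on everything except $\delta$ and $\kappa$. By \eqref{second}, Lemma \ref{L:matrix} applies to $(1+\delta\mu)M$ and $N$, with $a=C'\delta$ and $b=C'/\delta$. Combined with \eqref{first}, it gives
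\[
0\le C'\delta(1+\|N\|)-\kappa\Lambda^{-1}\|N\|+C'\kappa^2/\delta .
\]
Taking $\kappa=\Lambda(C'+1)\delta$ shows that $N$ is bounded. Along a subsequence, $N\to\Gamma$.

\emph{Step 4. Conclusion.} Choose $\vartheta=-A(\Gamma-B)\eta$ in \eqref{second}. Then
\[
\frac{1+\delta\mu}\delta(M-N)\le\hn^2\chi-\mu(\Gamma-\hn^2\varphi)-A(\Gamma-B)\trans(\Gamma-B)+\big(C(1+|\zeta|^2)+o(1)\big)I .
\]
The norm of a matrix is at least that of its symmetric part, so $\|\Gamma-B\|\ge\Delta$. Applying $\Pc$ and inserting the result in \eqref{first} gives \eqref{bern} in the limit. The last display also shows that $M\le N+O(\delta)I$. Hence the two inequalities \eqref{two} give $H(x,p)+F(x,\sigma(x)\trans p,\Gamma)=0$. \qed

\end{document}
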